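\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\done}{\hfill $\Box$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Lin's Conjecture via Quadratic Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin conjectured in 1998 that the ternary sequence $\Tr(\alpha^i+\alpha^{(2\cdot 3^m+1)i})$, with $\alpha$ primitive in $\F_{3^{2m+1}}$, has ideal two-level autocorrelation. The conjecture was proved by Hu, Shao, Gong and Helleseth and by Arasu, Dillon and Player, in both cases by means of Stickelberger's theorem. We give a short proof that needs only orthogonality of additive characters, completing the square, and the diagonalization of quadratic forms over $\F_3$. No estimate for ternary digit sums is involved. The Hadamard equivalence of Lin's sequences to $m$-sequences and the cross-correlation values of the ternary Welch decimation follow in a few lines each.
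\end{abstract}

\section{Introduction}\label{sec_intro}

A periodic sequence whose out-of-phase autocorrelations all equal $-1$ is easy to tell apart from its own shifts, which makes it useful in synchronization, ranging and spread-spectrum communication \cite{GG05}. The classical examples are the $m$-sequences. Many other families were first observed by computer and proved only later.

In the binary case, Dillon \cite{Dillon99} and Dillon and Dobbertin \cite{DD04} settled a series of such conjectures. Their strategy was to match the Hadamard transform of the sequence with that of a simpler function and then apply Parseval's identity. Gong and Golomb \cite{GG02} developed this idea into the decimation-Hadamard transform, and Yu and Gong \cite{YG09} gave a multiplexing version of it.

In odd characteristic, families were constructed by Helleseth, Kumar and Martinsen \cite{HKM01} and by Helleseth and Gong \cite{HG02}. The two-term ternary family proposed by Lin \cite{Lin98} took longer, and we know of two proofs for it. Hu, Shao, Gong and Helleseth \cite{HSGH14} expand a multiplexing decimation-Hadamard transform in Gauss sums. Stickelberger's theorem and the Teichm\"uller character then reduce the conjecture to an inequality for ternary digit sums and the determination of its cases of equality, which they obtain by an induction with many cases. Arasu, Dillon and Player \cite{ADP15}, who had announced the result in 2004, also work with Gauss sums and Stickelberger's congruence. They obtain Lin's sequences within larger families, which contain most of those conjectured by Ludkovski and Gong \cite{LG00}. (Our description of \cite{ADP15} relies on its abstract and keywords and on the account in \cite{HSGH14}.)

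The present paper proves the conjecture with quadratic sums alone. We express each term of Lin's sequence, viewed as a cube root of unity, through the difference of the exponential sums of two quadratic forms (Theorem \ref{thm_key}). The autocorrelation then follows by orthogonality, as in Dillon's strategy. This expression is equivalent to the transform formula of \cite{HSGH14}, and the formula is due to those authors. Our contribution is its proof: we evaluate a two-parameter sum by completing the square twice, and then sum the result along a line in the parameter plane. The device of separating squares from nonsquares to obtain a pair of quadratic forms is classical; see \cite{Tra70, HKM01, HG02}.

Section \ref{sec_pre} states the conjecture and proves the standard facts that we need. Section \ref{sec_lin_1} derives the conjecture from Theorem \ref{thm_key}, and Section \ref{sec_lin_2} proves that theorem and two corollaries. Section \ref{sec_con} comments on the method.

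\section{Preliminaries}\label{sec_pre}

Throughout, $n=2m+1$ with $m\geq 0$, $q=3^n$, and $\Tr$ is the trace from $\F_q$ to $\F_3$. We put
$$\omega=e^{2\pi i/3},\qquad \theta=\omega-\overline{\omega}=\sqrt{-3},\qquad \psi(x)=\omega^{\Tr(x)}.$$
The quadratic character of $\F_q$ is $\eta$; since $n$ is odd, $\eta(-1)=-1$. In sums, $\eps$ runs over $\{1,-1\}$, and other variables run over $\F_q$ unless a range is shown. Recall that $\sum_x\psi(ax)=0$ for $a\neq 0$.

\subsection{Lin's Conjecture}

The autocorrelation of a ternary sequence $S=\{s_i\}$ of period $q-1$ is $C_S(\tau)=\sum_{i=0}^{q-2}\omega^{s_{i+\tau}-s_i}$. It is \emph{ideal two-level} if $C_S(\tau)=-1$ for $0<\tau<q-1$. Define
$$f(x)=\Tr(x+x^{2\cdot 3^m+1}).$$

\begin{conjecture}[Lin \cite{Lin98}]\label{conj_lin}
For every primitive element $\alpha$ of $\F_q$, the sequence $s_i=f(\alpha^i)$ has ideal two-level autocorrelation.
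\end{conjecture}

\subsection{A Square Root of the Frobenius Map}

Write $x'=x^{3^{m+1}}$. The map $x\mapsto x'$ is an automorphism of $\F_q$, and
$$x''=x^3,\qquad \psi(x')=\psi(x).$$
Thus we may apply it to any single term inside $\psi$. Since $(x^{2\cdot 3^m+1})'=x^2x'$, we have
$$f(x)=\Tr(x+x^2x').$$

\begin{lemma}\label{lem_squares}
The map $w\mapsto ww'$ sends $\F_q^*$ onto the nonzero squares, and its fibres are the pairs $\{w,-w\}$. For every function $h:\F_q\to\mathbb{C}$,
\begin{equation}\label{eq_split}
\sum_{\eps}\sum_w h(\eps ww')=\sum_{\eps}\sum_w h(\eps w^2)=2\sum_u h(u).
\end{equation}
\end{lemma}

{\bf Proof. }For $w\neq0$, the element $ww'$ is an even power of $w$, and it determines $w^2=(ww')'/(ww')$. This gives the first assertion. The second follows because $-1$ is a nonsquare. \done

\subsection{Quadratic Gauss Sums}

Let $G=\sum_x\psi(x^2)$.

\begin{lemma}\label{lem_gauss}
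We have $\overline{G}=-G$ and $G^2=-q$, and for $A,B\in\F_q$ with $A\neq 0$,
\begin{equation}\label{eq_gauss}
\sum_x\psi(Ax^2+Bx)=\eta(A)\,G\,\psi(-B^2/A).
\end{equation}
If $Q$ is any quadratic form on the $\F_3$-vector space $\F_q$, then $G^{-1}\sum_x\omega^{Q(x)}=\pm\theta^j$ for some integer $j\geq 0$.
\end{lemma}

{\bf Proof. }Taking $h=\psi$ in (\ref{eq_split}) gives $\overline{G}=-G$, and hence $\sum_x\psi(Ax^2)=\eta(A)G$. Completing the square gives (\ref{eq_gauss}), as $4=1$ in $\F_q$. Next, $G\overline{G}=\sum_{x,y}\psi((x+y)(x-y))=q$, so $G^2=-q$ and $G=\pm\theta^n$. In a basis that diagonalizes $Q$, the sum $\sum_x\omega^{Q(x)}$ is a product of $n$ factors, each equal to $\pm\theta$ or to $3=-\theta^2$. \done

\section{Proof of Lin's Conjecture, Part I: The Autocorrelation}\label{sec_lin_1}

For $c\in\F_q$, define
$$T_+(c)=\sum_w\psi(cw^2+ww'),\qquad T_-(c)=\sum_w\psi(cw^2-ww').$$

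\begin{theorem}\label{thm_key}
For every $c\in\F_q$,
$$T_+(c)-T_-(c)=2G\,\omega^{-f(c)}.$$
\end{theorem}

We prove this in Section \ref{sec_lin_2}, after showing how it gives the main result.

\begin{theorem}\label{thm_lin}
Conjecture \ref{conj_lin} holds for every odd $n$.
\end{theorem}

{\bf Proof. }Let $g(w)=\psi(ww')-\psi(-ww')$, so that $g(-w)=g(w)$ and $g(0)=0$. Theorem \ref{thm_key} says that
\begin{equation}\label{eq_fourier}
\omega^{-f(c)}=\frac{1}{2G}\sum_w g(w)\psi(cw^2).
\end{equation}
Let $a=\alpha^\tau\neq 1$. Then
\begin{align*}
1+C_S(\tau)=\sum_c\omega^{f(ac)-f(c)}
&=\frac{1}{4q}\sum_{w,z}\overline{g(w)}g(z)\sum_c\psi\big(c(z^2-aw^2)\big)\\
&=\frac14\sum_{z^2=aw^2}\overline{g(w)}g(z).
\end{align*}
If $a$ is a nonsquare, the only term is $w=z=0$, and it vanishes. If $a=k^2$, put $b=kk'$; by Lemma \ref{lem_squares}, $b\neq\pm1$. Multiplying out and using (\ref{eq_split}), we obtain
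$$1+C_S(\tau)=\frac12\sum_w\overline{g(w)}g(kw)=\sum_u\psi\big((b-1)u\big)-\sum_u\psi\big((b+1)u\big)=0.$$
\done

\section{Proof of Lin's Conjecture, Part II: The Two Quadratic Sums}\label{sec_lin_2}

The following lemma produces the cubic term of $f$ from quadratic sums.

\begin{lemma}\label{lem_two}
For all $a,b\in\F_q$,
\begin{equation}\label{eq_two}
\sum_{\eps}\eps\sum_{w,z}\psi\big(wz'+\eps(w'z+aw^2+bz^2)\big)=-2q\,\psi(-a-b-a^2b'-a'b^2).
\end{equation}
\end{lemma}

{\bf Proof. }Apply the automorphism $x\mapsto x'$ to the terms $w'z$ and $bz^2$, and put $y=z'$. The left side becomes
$$L=\sum_{\eps}\eps\sum_{w,y}\psi\big(\eps aw^2+(w+\eps w^3)y+\eps b'y^2\big).$$

If $b=0$, the sum over $y$ forces $w+\eps w^3=0$. This means $w=0$ when $\eps=1$, and $w\in\F_3$ when $\eps=-1$. Hence $L=q-q(1+2\psi(-a))=-2q\,\psi(-a)$, as required.

If $b\neq0$, write $b=r'$, so that $b'=r^3$. Sum over $y$ by (\ref{eq_gauss}). The factor $\eta(\eps r^3)=\eps\eta(r)$ cancels the sign $\eps$, and the remaining summand depends only on $u=\eps w^2$. By (\ref{eq_split}),
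$$L=2\eta(r)G\sum_u\psi\big(au-u(1+u)^2/r^3\big).$$
Now $-u(1+u)^2=u^2-u-u^3$ and $\psi(-u^3/r^3)=\psi(-u/r)$, so this sum is again quadratic. By (\ref{eq_gauss}),
\begin{align*}
L&=2\eta(r)G\sum_u\psi\big(r^{-3}u^2+(a-r^{-1}-r^{-3})u\big)\\
&=-2q\,\psi\big(-r^3(a-r^{-1}-r^{-3})^2\big).
\end{align*}
Finally,
$$r^3(a-r^{-1}-r^{-3})^2=a+r+a^2r^3+ar^2+(r^{-3}-r^{-1}).$$
The last bracket has trace zero, while $r'=b$, $a^2r^3=a^2b'$ and $(ar^2)'=a'b^2$. The expression therefore has the same trace as $a+b+a^2b'+a'b^2$. \done

{\bf Proof of Theorem \ref{thm_key}. }Lemma \ref{lem_squares} gives $T_\pm(0)=\pm G$, which settles $c=0$. We have $T_\pm(-c)=\overline{T_\mp(c)}$, $f(-c)=-f(c)$ and $\overline{G}=-G$, so the assertion for $-c$ follows from that for $c$ by complex conjugation. We may therefore assume that $c$ is a nonzero square. By Lemma \ref{lem_squares}, $c=kk'$ for some $k\neq0$, and then $c'=ck^2$. Put $\zeta=\omega^{f(c)}$.

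Set $a=c+x$ and $b=c-x$ in (\ref{eq_two}), and sum over $x$. On the right,
\begin{align*}
-a-b-a^2b'-a'b^2&=c+c^2c'+c'x^2+cxx'\\
&=c+c^2c'+c(kx)^2+(kx)(kx)',
\end{align*}
so the total is $-2q\,\zeta\,T_+(c)$.

On the left, $aw^2+bz^2=c(w^2+z^2)+x(w^2-z^2)$, so the sum over $x$ forces $z=\delta w$ with $\delta=\pm1$. The point $w=z=0$ contributes $\sum_\eps\eps=0$ and may be counted twice. The total is thus
$$q\sum_{\eps}\eps\sum_{\delta=\pm1}\sum_w\psi\big(\delta(1+\eps)ww'-\eps cw^2\big)=q\Big(\overline{T_+(c)}+\overline{T_-(c)}-2G\Big).$$

Put $X=T_+(c)/G$ and $Y=T_-(c)/G$. Equating the two totals and dividing by $-qG=q\overline{G}$ gives
\begin{equation}\label{eq_XY}
2\zeta X=\overline{X}+\overline{Y}+2.
\end{equation}
We must show that $X-Y=2\overline{\zeta}$. By Lemma \ref{lem_gauss}, each of $X,Y$ is either $\pm1$ or a multiple of $\theta$ in $\mathbb{Z}[\omega]$. In $\mathbb{Z}[\omega]/(\theta)=\F_3$ we have $\omega\equiv\overline{\omega}\equiv1$, so (\ref{eq_XY}) reduces to $Y\equiv X+1$. There are three possibilities.
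\begin{itemize}
\item If $X\equiv1$, then $X=1$ and $Y=-1$, and (\ref{eq_XY}) gives $\zeta=1$.
\item If $X\equiv-1$, then $X=-1$, and (\ref{eq_XY}) gives $Y=-1-2\overline{\zeta}$.
\item If $X\equiv0$, then $Y=1$, and (\ref{eq_XY}) gives $\overline{X}=2\zeta X-3$. Conjugating, we get $X=2\overline{\zeta}\,\overline{X}-3=4X-6\overline{\zeta}-3$, so $X=1+2\overline{\zeta}$.
\end{itemize}
In each case $X-Y=2\overline{\zeta}$. \done

The proof of the conjecture is now complete. Two further known results follow from Theorem \ref{thm_key}. The first evaluates the second-order multiplexing decimation-Hadamard transform of $\Tr(x)$. It is the precise form of the statement in \cite{HSGH14} that Lin's sequences are Hadamard equivalent to $m$-sequences.

\begin{corollary}[\cite{HSGH14}]\label{cor_dht}
Let $v=2(3^{m+1}-1)$ and $t=(q+1)/4$. For $\lambda\in\F_q$ and $\gamma\in\F_q^*$,
$$\sum_{x,y}\psi(\lambda y-y^tx+\gamma x^v)=q\,\omega^{-f(\gamma\lambda^{vt})}.$$
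\end{corollary}

{\bf Proof. }Substitute $y=\eps z^2$ by (\ref{eq_split}). Then $y^t=\pm z$, and the sign can be absorbed into $x$ because $v$ is even. The left side becomes
$$\frac12\sum_\eps\sum_{x,z}\psi(\eps\lambda z^2+xz+\gamma x^v).$$
For $\lambda=0$ this is $q$. For $\lambda\neq0$, put $c=\gamma\lambda^{vt}$, which equals $\gamma\lambda'/\lambda$ since $\lambda^{2t}=\pm\lambda$. Sum over $z$ by (\ref{eq_gauss}); the two terms with $x=0$ cancel. For $x\neq0$ put $u=-\eps x^2/\lambda$, so that $\eta(\eps\lambda)=-\eta(u)$ and $\gamma x^v=cu'/u$. We obtain
$$-G\sum_{u\neq0}\eta(u)\psi(u+cu'/u)=-\frac{G}{2}\big(T_+(c)-T_-(c)\big)=q\,\omega^{-f(c)},$$
where the first equality is the substitution $u=\eps ww'$ of (\ref{eq_split}). \done

The second recovers the three cross-correlation values of the ternary Welch decimation, which were determined by Dobbertin, Helleseth, Kumar and Martinsen \cite{DHKM01}.

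\begin{corollary}\label{cor_welch}
For $b\in\F_q$, the sum $\sum_x\psi(x^{2\cdot3^m+1}+bx)$ is $0$ if $b-1$ is a nonsquare, and is $G\big(\psi(-ww')-\psi(ww')\big)$ if $b-1=w^2$. In particular it lies in $\{0,\pm3^{m+1}\}$.
\end{corollary}

{\bf Proof. }The sum equals $\sum_c\omega^{-f(c)}\psi((1-b)c)$, which is $-\frac{G}{2}\sum_{w^2=b-1}g(w)$ by (\ref{eq_fourier}). The last assertion follows from $G=\pm\theta^{2m+1}$ and $g(w)\in\{0,\pm\theta\}$. \done

\section{Concluding Remarks}\label{sec_con}

Lemma \ref{lem_two} and equation (\ref{eq_XY}) replace both the $3$-adic analysis of Gauss sums and the digit-sum induction of \cite{HSGH14}. The argument was suggested by the known connection between sums such as $T_+\pm T_-$ and the two constituents of the Weil representation of $SL_2$ over a finite field; see Katz \cite{Katz18}. For $SL_2(\F_3)$ the smaller constituent has dimension one, which leads one to expect a cube root of unity in Theorem \ref{thm_key}. This connection served only as motivation and is not used in the proof.

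The proof of Lemma \ref{lem_two} depends on the relation $x''=x^3$. It is therefore specific to Lin's exponent, and we make no claim about the larger families treated in \cite{ADP15}.

\end{document}
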